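\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sph}{{\mathbb S}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\an}{{\mathcal O}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ol}{\overline}

\begin{document}
\title[Components of subanalytic sets and analytic images]{On the components of subanalytic sets\\ and the analytic images of Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
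We prove the subanalytic counterpart of Shiota's conjecture: a subanalytic set of dimension $d$ is the image of $\R^d$ under an analytic map if and only if it is connected by analytic paths. If the set is moreover compact, it is an analytic image of the sphere $\sph^d$. We also show that every pure dimensional subanalytic set has a unique irredundant decomposition into maximal subsets connected by analytic paths. These components are subanalytic and form a locally finite family. No global equations and no hypothesis on Zariski closures, global or local, are needed.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Decompositions into irreducible components are available for $C$-analytic sets (Whitney--Bruhat \cite{wb}), semialgebraic sets (Fernando--Gamboa \cite{fg}) and amenable $C$-semianalytic sets (Fernando \cite{f1}). In each case the set has a Zariski closure of its own dimension, and the theory is built on that closure. This tool is lost for arbitrary real analytic and semianalytic sets \cite{bc}, \cite[Ex.~3.1]{f1}. For subanalytic sets it is lost even locally: the image of the closed unit disc under Osgood's map $(u,v)\mapsto(u,uv,uve^v)$ is a surface whose germ at the origin lies in no proper analytic germ of $\R^3$.

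There are two expressions of irreducibility that do not mention equations. The first is to be the image of a connected analytic manifold. The second uses paths. An \emph{analytic path} in a subset $S$ of a real analytic manifold $M$ is an analytic map $\R\to M$ with image in $S$. We say that $S$ is \emph{connected by analytic paths} if any two of its points lie on such a path. Paths defined on $[0,1]$ give the same notion, as one sees by composing with $\sin^2t$.

In the semialgebraic setting these notions are well understood. Their study goes back to Kurdyka's work on arc-symmetric sets \cite{ku}. Fernando \cite{f2}, solving a conjecture of Shiota, proved that the Nash images of Euclidean spaces are the semialgebraic sets connected by analytic paths, and he constructed the corresponding components. Carbone and Fernando \cite{cf} characterized the Nash images of closed balls. These works rely on resolving the singularities of the Zariski closure. Here we treat subanalytic sets, where there is no such closure to resolve.

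\subsection{Main results}

\subsubsection{Analytic images of Euclidean spaces}
The obvious necessary condition for the existence of a parametrization is also sufficient.

\begin{thm}\label{main1}
Let $S\subset M$ be a subanalytic set of dimension $d\geq1$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $S$ is connected by analytic paths.
\item[(ii)] $S$ is the image of an analytic map $\R^d\to M$.
\item[(iii)] $S$ is the image of a connected analytic manifold under an analytic map.
\item[(iv)] Every countable subset of $S$ lies on an analytic path in $S$.
\end{itemize}
If they hold, $S$ is pure dimensional.
\end{thm}

\subsubsection{Connected uniformizations}
The parametrization can be chosen to reflect further properties of $S$. The first two assertions below are connected versions of Hironaka's uniformization theorem. The third is the analogue of Shiota's conjecture in the o-minimal structure $\R_{\rm an}$.

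\begin{thm}\label{main2}
Let $S\subset M$ be a subanalytic set of dimension $d\geq1$ connected by analytic paths.
\begin{itemize}
\item[(i)] If $S$ is compact, it is the image of an analytic map $\sph^d\to M$.
\item[(ii)] If $S$ is closed and $d\geq2$, it is the image of a connected analytic manifold of dimension $d$ under a proper analytic map.
\item[(iii)] If $M=\R^m$, $d\geq2$ and $S$ is globally subanalytic, it is the image of a map $\R^d\to\R^m$ that is both analytic and globally subanalytic.
\end{itemize}
\end{thm}

\subsubsection{Analytic components}
The next definition is modelled on those of \cite{f1,f2}. It requires neither subanalyticity nor local finiteness; both will be conclusions.

\begin{defn}\label{comp}
A \emph{family of analytic components} of $S$ is a family $\{S_i\}_i$ of subsets of $S$ such that:
\begin{itemize}
\item[(1)] Each $S_i$ is maximal among the subsets of $S$ connected by analytic paths.
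\item[(2)] $S=\bigcup_iS_i$.
\item[(3)] No $S_i$ is contained in the union of the others.
\end{itemize}
\end{defn}

\begin{thm}\label{main3}
A subanalytic set $S\subset M$ of pure dimension $d\geq1$ has exactly one family $\{S_i\}_i$ of analytic components. It has the following properties.
\begin{itemize}
\item[(i)] It is locally finite in $M$, and $\dim(S_i\cap S_j)<d$ for $i\neq j$.
\item[(ii)] Each $S_i$ is subanalytic, closed in $S$ and an analytic image of $\R^d$.
\item[(iii)] For every $x\in S_i$ outside a set of $d$-dimensional measure zero, $S_i$ is the union of the analytic paths in $S$ through $x$.
\end{itemize}
\end{thm}

An arbitrary subanalytic set is partitioned by local dimension into pure dimensional subanalytic sets. Hence it is, in a canonical way, a locally finite union of analytic images of Euclidean spaces.

\subsubsection{Method and scope}
Two arguments replace the Zariski closure. First, by comparing the complexified charts of a uniformization, we find a subanalytic set $E$ of smaller dimension with this property: at an isolated crossing of $E$, any path in $S$ belongs to a $d$-dimensional analytic map into $S$. Second, a path may run inside $E$ for a whole interval and then leave it, because $E$ is only subanalytic. Such paths can be dense in a component (Example \ref{dense}), but pluripotential theory shows that they cover a set of measure zero.

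Our components are in general finer than the irreducible components of \cite{f1} (Remark \ref{compare}). We do not extend the ring-theoretic results of that work, and we do not address the algebraic problems of the global theory, such as the real Nullstellensatz. Pure dimensionality cannot be dropped from Theorem \ref{main3}, nor subanalyticity from Theorem \ref{main1} (Examples \ref{nonpure} and \ref{nonsub}).

\subsection{Structure of the article}
Section \ref{s2} collects the known results that we use. In Section \ref{s3} we study paths through a generic point and define the sets $S_i$. In Section \ref{s4} we parametrize these sets and prove Theorem \ref{main1} and Theorem \ref{main2}(i),(ii). Section \ref{s5} contains the proof of Theorem \ref{main3} and the examples. The globally subanalytic case is treated in Section \ref{s6}, the only place where the main theorem of \cite{f2} is used.

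\section{Preliminaries on subanalytic and pluripolar sets}\label{s2}

\subsection{General terminology}\label{term}
Manifolds are Hausdorff and second countable. By Grauert's theorem \cite{g}, $M$ is a closed analytic submanifold of some $\R^m$, so \emph{we assume from now on that $M=\R^m$}. We write $\B$ for the open unit ball of $\R^d$ and $\pr:\sph^d\to\ol{\B}$ for the projection that forgets the last coordinate.

\emph{A connected analytic manifold $P$ of dimension $d\geq1$ is an analytic image of $\R^d$, and also of $\sph^d$ if it is compact.} Indeed, a closed embedding induces a complete analytic metric on $P$. The exponential map at a point is analytic, and it is onto by the Hopf--Rinow theorem. If $P$ is compact, a closed ball is already mapped onto $P$, and we compose with a multiple of $\pr$. In particular, connected analytic manifolds are connected by analytic paths.

\subsection{Subanalytic sets}
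We use the following facts from \cite{bm,h}. Subanalytic sets are stable under finite boolean operations, locally finite unions, closure, inverse images under analytic maps, and images under analytic maps that are proper on the closure of the set. Their connected components are subanalytic and form a locally finite family. A subanalytic set $S\neq\varnothing$ is a locally finite union of analytic submanifolds, and $\dim(\cl(S)\setminus S)<\dim(S)$. The analytic curve selection lemma holds. By \L ojasiewicz's inequality, if $E$ is closed and subanalytic and an analytic arc $\gamma$ avoids $E$ for small $s\neq0$, there is an integer $L\geq1$ such that
\begin{equation}\label{loj}
\dist(\gamma(s),E)\geq|s|^L\quad\text{for small $s$.}
\end{equation}

A \emph{quadrant} of $\R^d$ is a set obtained by prescribing the sign ($+$, $-$ or $0$) of every coordinate.

\begin{thm}[Hironaka; see {\cite[Thms.~0.1, 0.2]{bm}}]\label{hir}
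\begin{itemize}
\item[(i)] A closed subanalytic set is the image of an analytic manifold of the same dimension under a proper analytic map.
\item[(ii)] Let $U$ be an analytic manifold of pure dimension $d$, let $X\subset U$ be subanalytic and let $K\subset U$ be compact. There are finitely many analytic maps $\psi_j:\R^d\to U$ and compact sets $L_j\subset\R^d$ such that $K\subset\bigcup_j\psi_j(L_j)$ and each $\psi_j^{-1}(X)$ is a union of quadrants.
\end{itemize}
\end{thm}

\subsection{Pluripolar sets}\label{pp}
A subset of $\C^d$ is \emph{pluripolar} if it is locally contained in $\{u=-\infty\}$ for some plurisubharmonic function $u\not\equiv-\infty$. Locally closed complex hypersurfaces are pluripolar, and so are countable unions of pluripolar sets. By Josefson's theorem \cite{j}, \cite[\S4.7]{kl}, \emph{every pluripolar set is contained in $\{u=-\infty\}$ for a single plurisubharmonic function $u\not\equiv-\infty$ defined on all of $\C^d$}. Polar subsets of $\C$ have length zero. By Fubini's theorem and induction, a pluripolar set meets $\R^d$ in a set of Lebesgue measure zero.

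\section{Generic analytic paths}\label{s3}

In this section and the next, $S\subset\R^m$ is any subanalytic set of dimension $d\geq1$. A \emph{block} is a map $B:\ol{\B}\to S$ that extends analytically to a neighborhood of $\ol{\B}$ and has rank $d$ at some point. When speaking of unions, intersections or diameters of blocks, we refer to their images.

\subsection{Thickening of arcs}
The proof of the next result uses the substitution from Tougeron's implicit function theorem \cite{t}. It also uses a comparison by roots of unity, of a kind familiar from the theory of arc-analytic functions \cite{bm2}.

\begin{prop}\label{bridge}
There is a closed subanalytic set $E\subset\R^m$ of dimension $<d$ such that:
\begin{itemize}
\item[(i)] $S\setminus E=\cl(S)\setminus E$ is an analytic manifold of dimension $d$.
\item[(ii)] Let $\gamma:(-\varepsilon,\varepsilon)\to S$ be a non-constant analytic arc with $\gamma(s)\notin E$ for $s\neq0$. Then there are blocks of arbitrarily small diameter, each of which contains $\gamma(s)$ for all $s$ close enough to $0$.
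\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{Construction of $E$.}
By Theorem \ref{hir}(i) there is a proper analytic map $\varphi:N\to\R^m$ with image $\cl(S)$ and $\dim(N)=d$. Let $N_0$ be the union of the connected components of $N$ on which $\varphi$ has rank $<d$ everywhere, and put $N_1:=N\setminus N_0$.

Each point of $N_1$ is the center of a chart in which $\varphi$ extends to a holomorphic map $\varphi_i:\Delta_i'\to\C^m$ on an open polydisc $\Delta_i'\subset\C^d$, with image of diameter $\leq1$. Let $\Delta_i$ be the closed concentric polydisc of half the radius. Choose a family of such charts so that the real points of the interiors of the $\Delta_i$ cover $N_1$ and each compact subset of $N$ contains finitely many centers. As $\varphi$ is proper, the family $\{\varphi_i(\Delta_i)\}_i$ is locally finite in $\C^m$.

Let $C_i\subset\Delta_i'$ be the set where $\varphi_i$ has rank $<d$. It is a complex analytic set of dimension $<d$. For each pair $(i,j)$, including $i=j$, let $Z_{ij}$ be the union of the irreducible components \emph{of dimension $<d$} of
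$$
Y_{ij}:=\{(z,z')\in\Delta_i'\times\Delta_j':\ \varphi_i(z)=\varphi_j(z')\}.
$$
Define
\begin{align*}
E'&:=\bigcup_i\varphi_i(C_i\cap\Delta_i)\cup\bigcup_{i,j}\{\varphi_i(z):\ (z,z')\in Z_{ij}\cap(\Delta_i\times\Delta_j)\},\\
E&:=\cl(\cl(S)\setminus S)\cup\varphi(N_0)\cup(E'\cap\R^m).
\end{align*}
The set $E'$ is a locally finite union of compact subanalytic sets, so $E$ is closed and subanalytic. By the rank theorem, $E'$ is contained in countably many complex submanifolds of dimension $<d$. Each of these meets the totally real space $\R^m$ in a set of real dimension $<d$. Thus $\dim(E)<d$.

We claim:
\begin{itemize}
\item[$(\ast)$] \emph{If $z\in\Delta_i$, $z'\in\Delta_j$ and $\varphi_i(z)=\varphi_j(z')\in\R^m\setminus E$, then the germs of $\varphi_i$ at $z$ and of $\varphi_j$ at $z'$ are immersions with the same image.}
\end{itemize}
They are immersions because $z\notin C_i$ and $z'\notin C_j$. The intersection of their images is isomorphic to the germ of $Y_{ij}$ at $(z,z')$. This germ has dimension $\geq d$ because $(z,z')\notin Z_{ij}$, and $(\ast)$ follows.

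Let $y\in\cl(S)\setminus E$. The fiber $\varphi^{-1}(y)$ is compact and discrete, hence finite. By properness, the germ of $\cl(S)$ at $y$ is the union of the images of the germs of $\varphi$ at the points of this fiber. By $(\ast)$, each of these images is the real part of one and the same complex manifold germ. This proves (i).

\textbf{Step 2.} \emph{Thickening each half of $\gamma$.}
As $\varphi$ is proper, the set $\{(s,z):\ s>0,\ \varphi(z)=\gamma(s)\}$ has an adherent point with $s=0$. Apply the curve selection lemma there, and do the same for $s<0$. After reparametrizing we obtain an integer $q\geq1$ and analytic arcs $a,b$ in $N_1$ such that
$$
\varphi_i(a(t))=\gamma(t^q),\qquad\varphi_j(b(t))=\gamma(-t^q),
$$
where $a(0)$ and $b(0)$ are interior points of $\Delta_i$ and $\Delta_j$. These identities hold for all small complex $t$.

For small $t>0$ the map $\varphi$ is an immersion at $a(t)$ and at $b(t)$. Hence there is a real linear map $p:\C^m\to\C^d$ such that neither of the functions
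$$
J_a(t):=\det D(p\varphi_i)(a(t)),\qquad J_b(t):=\det D(p\varphi_j)(b(t))
$$
is identically zero. Let $\Lambda(t)$ be the adjugate of the matrix $D(p\varphi_i)(a(t))$. Taylor's formula gives
$$
p\varphi_i\big(a(t)+J_a(t)\Lambda(t)v\big)=p\gamma(t^q)+J_a(t)^2\big(v+Q(t,v)\big),
$$
where $Q$ is holomorphic and of order $\geq2$ in $v\in\C^d$. Choose an integer $k$ such that $J_a^2$ and $J_b^2$ divide $t^{qk}$. By the implicit function theorem, the equation
$$
v+Q(t,v)=t^{qk}J_a(t)^{-2}w
$$
has a holomorphic solution $v(t,w)$ near $0\in\C\times\C^d$. It has real Taylor coefficients and $v(t,0)=0$. Put
$$
G_+(t,w):=\varphi_i\big(a(t)+J_a(t)\Lambda(t)v(t,w)\big).
$$
Define $G_-$ in the same way from $b$, with $(-t^q)^k$ in place of $t^{qk}$. Both maps send real points into $\cl(S)$ and satisfy
\begin{equation}\label{gpm}
G_\pm(t,0)=\gamma(\pm t^q),\qquad pG_\pm(t,w)=p\gamma(\pm t^q)+(\pm t^q)^kw.
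\end{equation}

\textbf{Step 3.} \emph{The two halves match.}
Let $\zeta:=e^{\pi\sqrt{-1}/q}$ and fix a small $t>0$. We have
$$
\varphi_i(a(\zeta t))=\gamma(-t^q)=\varphi_j(b(t))\in\R^m\setminus E.
$$
By $(\ast)$, for $w$ close to $0$ the points $G_+(\zeta t,w)$ and $G_-(t,w)$ lie on the same complex manifold germ of dimension $d$. The map $p$ is injective on this germ because $J_b(t)\neq0$. By \eqref{gpm} the two points have the same image under $p$, so they coincide. The identity principle now yields
$$
G_+(\zeta t,w)=G_-(t,w)\quad\text{near $0\in\C\times\C^d$}.
$$
Write $G_+=\sum_\ell g_\ell(w)t^\ell$. Both $g_\ell$ and $\zeta^\ell g_\ell$ have real Taylor coefficients, so $g_\ell=0$ unless $q$ divides $\ell$. Consequently there is a real analytic germ $G(s,w)$ such that $G_\pm(t,w)=G(\pm t^q,w)$. At real points it takes values in $\cl(S)$, both for $s\geq0$ and for $s\leq0$.

\textbf{Step 4.} \emph{Construction of the blocks.}
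Let $L$ be as in \eqref{loj} and put $H(s,w):=G(s,s^{L+1}w)$. Then $\|H(s,w)-\gamma(s)\|=O(|s|^{L+1})$. Hence for small real $(s,w)$ with $s\neq0$ we have $H(s,w)\in\cl(S)\setminus E\subset S$. Moreover $H(0,w)=\gamma(0)\in S$.

The arc $p\gamma$ is not constant, because $\gamma$ is not constant and $p$ is injective on the germs considered in Step 3. Choose a hyperplane $W\subset\R^d$ that does not contain $(p\gamma)'(s)$ for some small $s\neq0$. Since
$$
pH(s,w)=p\gamma(s)+s^{k+L+1}w,
$$
the restriction of $H$ to $\R\times W$ has generic rank $d$. Its restrictions to small closed balls centered at the origin are, after rescaling, the desired blocks.
\end{proof}

We fix such a set $E$. The connected components of $S\setminus E$ will be called \emph{cells}. They are subanalytic and open in $S$, and they form a locally finite family.

\begin{remark}\label{open}
A block $B$ has rank $d$ on a dense open subset of $\B$, and $\dim(E)<d$. Thus the points of $\B$ at which $B$ is a local diffeomorphism onto $S\setminus E$ are dense in $\ol{\B}$.
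\end{remark}

\subsection{Paths that run inside the exceptional set}

\begin{lem}\label{theta}
There is a set $\Theta\subset\R^m$ containing $E$ such that:
\begin{itemize}
\item[(i)] $S\cap\Theta$ has $d$-dimensional measure zero.
\item[(ii)] If an analytic path $\gamma:\R\to\R^m$ is not contained in $\Theta$, then $\gamma^{-1}(E)$ is closed and discrete.
\end{itemize}
\end{lem}

\begin{proof}
There are countably many cells, so some real linear map $\lambda:\C^m\to\C^d$ has rank $d$ at one point of each of them. The set $\lambda(E)\subset\R^d$ is a countable union of compact subanalytic sets of dimension $<d$. Hence it is a countable union of analytic submanifolds of dimension $<d$. Each of these lies locally in a complex hypersurface, so $\lambda(E)$ is pluripolar. By \ref{pp} there is a plurisubharmonic function $u\not\equiv-\infty$ on $\C^d$ that equals $-\infty$ on $\lambda(E)$. Define
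$$
\Theta:=\{x\in\R^m:\ u(\lambda(x))=-\infty\}.
$$
On each cell, $\lambda$ is a local diffeomorphism outside a proper analytic subset. As $\{u=-\infty\}\cap\R^d$ has measure zero, (i) holds.

A path $\gamma$ as in (ii) extends holomorphically to a connected neighborhood of $\R$ in $\C$. There $u\circ\lambda\circ\gamma$ is subharmonic and not identically $-\infty$, so it cannot equal $-\infty$ on an interval. Thus the closed subanalytic set $\gamma^{-1}(E)\subset\R$ contains no interval, and therefore it is discrete.
\end{proof}

\subsection{The sets $S_i$}\label{si}
Say that two cells are \emph{linked} if some block of diameter $\leq1$ meets both. Let $\{{\mathcal C}_i\}_i$ be the classes of the equivalence relation generated by linkage, and define
$$
S_i:=S\cap\bigcup_{\Gamma\in{\mathcal C}_i}\cl(\Gamma).
$$
Since the cells form a locally finite family, so do the sets $S_i$. Each $S_i$ is subanalytic, closed in $S$ and of pure dimension $d$. The difference $S_i\setminus E$ is the union of the cells of ${\mathcal C}_i$, so $S_i\cap S_j\subset E$ for $i\neq j$.

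\begin{prop}\label{trap}
Every analytic path in $S$ through a point of $S_i\setminus\Theta$ is contained in $S_i$. So is every block that meets a cell of ${\mathcal C}_i$.
\end{prop}

\begin{proof}
We may assume that the path $\gamma$ is not constant. By Lemma \ref{theta} the set $D:=\gamma^{-1}(E)$ is closed and discrete. Each interval of $\R\setminus D$ is mapped into a cell. By Proposition \ref{bridge}(ii), the cells of consecutive intervals are linked. One of these cells belongs to ${\mathcal C}_i$, hence all do. As $S_i$ is closed in $S$, we get $\gamma(\R)\subset S_i$.

A block that meets a cell of ${\mathcal C}_i$ contains a non-empty open subset of that cell by Remark \ref{open}. Hence it contains a point of $S_i\setminus\Theta$. Blocks are connected by analytic paths, so the first assertion applies.
\end{proof}

\section{Analytic images of Euclidean spaces}\label{s4}

We now cover each $S_i$ by blocks and assemble these into one connected manifold.

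\subsection{Coverings by blocks}
Put $O:=\{x\in\R^d:\ x_1>0,\ldots,x_d>0\}$.

\begin{lem}\label{charts}
Let $\Gamma$ be a cell and let $T:=S\cap\cl(\Gamma)$. There are analytic maps $\Psi_\alpha:\R^d\to\cl(\Gamma)$ of generic rank $d$, whose images form a locally finite family, such that:
\begin{itemize}
\item[(i)] $R_\alpha:=\Psi_\alpha^{-1}(T)\cap\cl(O)$ is a union of quadrants and contains $O$.
\item[(ii)] $T=\bigcup_\alpha\Psi_\alpha(R_\alpha\cap\B)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi:N\to\R^m$ be a proper analytic map with image $\cl(\Gamma)$ and $\dim(N)=d$. Discarding the components of $N$ of smaller dimension leaves a closed image that is dense in $\cl(\Gamma)$. So we may assume that $N$ has pure dimension $d$.

Cover $N$ by compact sets $K_\ell$ contained in relatively compact open sets $U_\ell$ that form a locally finite family. Apply Theorem \ref{hir}(ii) to $U_\ell$, $\varphi^{-1}(T)\cap U_\ell$ and $K_\ell$. Rescale so that the compact sets $L_j$ lie in $\B$. Consider all the maps $\Psi=\varphi\circ\psi_j\circ\epsilon$, where $\epsilon$ is a change of signs of the coordinates. Their images form a locally finite family, and each $\Psi^{-1}(T)$ is a union of quadrants. Let the $\Psi_\alpha$ be those that have generic rank $d$ and send $O$ into $T$. Then (i) holds.

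Let $y\in T$. The images of the maps $\Psi$ of generic rank $<d$ have $d$-dimensional measure zero, and so do the images of the coordinate hyperplanes under any $\Psi$. Choose a sequence $y_n\in\Gamma$ that avoids all these images and converges to $y$. After passing to a subsequence, $y_n=\Psi(z_n)$ for a single $\Psi$ and points $z_n\in O$ that converge to some $z\in\cl(O)\cap\B$. The quadrant $O$ meets $\Psi^{-1}(T)$, so it is contained in it. Thus $\Psi=\Psi_\alpha$ for some $\alpha$. Finally, $\Psi_\alpha(z)=y\in T$, so $z\in R_\alpha\cap\B$.
\end{proof}

Two blocks \emph{overlap} if they take a common value $y\notin E$ at points of $\B$ where they have rank $d$. A \emph{coordinate ball} is a block that embeds $\ol{\B}$ into a cell.

\begin{lem}\label{cover}
Each $S_i$ is the union of a countable family of blocks whose overlap graph is connected. If $S$ is closed, the family can be chosen locally finite.
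\end{lem}

\begin{proof}
A $d$-simplex with vertices $v_0,\ldots,v_d$ is the image of $\ol{\B}$ under $x\mapsto v_0+\sum_\ell x_\ell^2(v_\ell-v_0)$. Apply Lemma \ref{charts} to each cell of ${\mathcal C}_i$. If $Q\subset R_\alpha$ is a quadrant, the set $Q\cup O$ is convex and is the union of the $d$-simplices with rational vertices in $Q\cup O$. The images of these simplices under the maps $\Psi_\alpha$ are countably many blocks with union $S_i$.

If $S$ is closed, then $R_\alpha=\cl(O)$. In this case we use only one simplex for each $\alpha$, namely $\cl(O)\cap\{x_1+\cdots+x_d\leq d\}$, and we obtain a locally finite family. If $S$ is not closed, we add countably many coordinate balls whose interiors cover the cells of ${\mathcal C}_i$. In both cases, for each pair of distinct linked cells of ${\mathcal C}_i$ we add one block of diameter $\leq1$ that meets both. It lies in $S_i$ by Proposition \ref{trap}.

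We claim: \emph{the graph in which two of these blocks are adjacent when they meet outside $E$ is connected}. Split the family into two subfamilies with no edge between them. Their unions partition each cell of ${\mathcal C}_i$ into two sets. These sets are closed in the cell if the family is locally finite, and open in the other case. Hence each cell meets only one subfamily, and linked cells meet the same one. Every block meets some cell of ${\mathcal C}_i$, so one subfamily is empty.

Finally, for each pair of adjacent blocks add a coordinate ball of diameter $\leq1$ centered at a common point outside $E$. By Remark \ref{open} it overlaps both blocks, so the overlap graph is connected. In the closed case both enlargements preserve local finiteness. Indeed, each adds at most one set of diameter $\leq1$ for every pair of members of a locally finite family, and that set meets both members.
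\end{proof}

\subsection{Folded connected sums}\label{sum}
Consider a countable tree in which every vertex has finite valence. Suppose that its vertices $v$ are labelled by blocks $B_v$, not necessarily distinct, and that adjacent blocks overlap. For each $v$ take a copy $\Sigma_v$ of $\sph^d$ and put $F_v:=B_v\circ\pr$.

For an edge $e=\{v,w\}$, the values $y$ that witness the overlap form a non-empty open subset of $S\setminus E$. Choose such values $y_e$, pairwise distinct. Take a small analytic chart $\kappa_e:3\B\to S\setminus E$ centered at $y_e$. It has lifts $\sigma_{e,v}$ and $\sigma_{e,w}$, which are analytic embeddings of $3\B$ into the open upper hemispheres of $\Sigma_v$ and $\Sigma_w$, with
$$
F_v\circ\sigma_{e,v}=\kappa_e=F_w\circ\sigma_{e,w}.
$$
As valences are finite, we may assume that the lifts in each sphere have disjoint images.

For each edge, remove the balls $\sigma_{e,v}(\ol{\B})$ and $\sigma_{e,w}(\ol{\B})$. Then attach a collar $\sph^{d-1}\times(-1,1)$ by identifying $(\theta,t)$ with
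$$
\sigma_{e,v}((1+t^2)\theta)\ \text{ if $t>0$},\qquad\sigma_{e,w}((1+t^2)\theta)\ \text{ if $t<0$}.
$$
The resulting space $P$ is homeomorphic to a connected sum of the spheres along the tree. The identifications are analytic diffeomorphisms between open sets, so $P$ is an analytic manifold of dimension $d$. The maps $F_v$ and the maps $(\theta,t)\mapsto\kappa_e((1+t^2)\theta)$ on the collars define an analytic map $F:P\to\R^m$. We record three properties.

\begin{itemize}
\item[(a)] $F(P)$ is the union of the blocks $B_v$, because the closed lower hemispheres are untouched.
\item[(b)] $P$ is a union of compact sets $P_v$, one for each vertex, and $F(P_v)$ is the image of $B_v$. Thus $P$ is compact if the tree is finite, and $F$ is proper if $\{B_v\}_v$ is locally finite.
\item[(c)] $P$ is connected if $d\geq2$. For $d=1$ it is a circle if the tree is finite, and a line if the tree is a ray.
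\end{itemize}

\begin{prop}\label{param}
Each $S_i$ is an analytic image of $\R^d$. If $S$ is compact, $S_i$ is an analytic image of $\sph^d$. If $S$ is closed and $d\geq2$, then $S_i$ is a proper analytic image of a connected manifold of dimension $d$.
\end{prop}

\begin{proof}
Take the family given by Lemma \ref{cover}. Its overlap graph is countable and connected, and each block overlaps itself. So there is an infinite walk that visits every block. Apply \ref{sum} to the ray labelled by this walk. This shows that $S_i$ is the image of a connected manifold of dimension $d$, hence of $\R^d$ by \ref{term}.

If $S$ is closed, the blocks form a locally finite family of compact sets, so the overlap graph has finite valences. The graph is finite if $S$ is compact. Applying \ref{sum} to a spanning tree, and \ref{term} in the compact case, gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} and of Theorem \ref{main2}(i),(ii)]
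Assume that $S$ is connected by analytic paths. Take one of the sets $S_i$ and a point of $S_i\setminus\Theta$. Proposition \ref{trap} gives $S=S_i$. Hence $S$ is pure dimensional, and Proposition \ref{param} provides all the required parametrizations.

In Theorem \ref{main1}, the implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) follow from \ref{term}, and (iv)$\Rightarrow$(i) is clear. For (ii)$\Rightarrow$(iv), lift the countable set to $\R^d$ and interpolate the lifts at the positive integers by real entire functions.
\end{proof}

\section{Analytic components of a subanalytic set}\label{s5}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{main3}]
\emph{Existence.} Take the sets $S_i$ of \ref{si}. As $S$ is pure dimensional, $S\setminus E$ is dense in $S$, so the $S_i$ cover $S$. None is covered by the others, because $S_i\cap S_j\subset E$ for $i\neq j$. Each $S_i$ is connected by analytic paths by Proposition \ref{param}. By Proposition \ref{trap}, a subset of $S$ that is connected by analytic paths and meets $S_i\setminus\Theta$ is contained in $S_i$. Thus $S_i$ is maximal and (iii) holds. Assertions (i) and (ii) were obtained in \ref{si} and Proposition \ref{param}.

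\emph{Uniqueness.} Let $\{T_j\}_j$ be another family of analytic components. For each $i$, some $T_j$ meets $S_i\setminus\Theta$. Then $T_j\subset S_i$, and $T_j=S_i$ by maximality. So every $S_i$ occurs among the $T_j$. As the $S_i$ already cover $S$, condition (3) of Definition \ref{comp} excludes further members.
\end{proof}

\begin{cor}
The number of analytic components of a pure dimensional subanalytic set $S$ is the least number of connected components of an analytic manifold that maps analytically onto $S$.
\end{cor}

\begin{proof}
We may assume $d\geq1$. One copy of $\R^d$ for each component suffices. Conversely, choose $x_i\in S_i\setminus\Theta$ for each $i$. By Proposition \ref{trap}, the image of a connected manifold under an analytic map into $S$ contains at most one of these points.
\end{proof}

\begin{remark}\label{compare}
Let $S$ be a pure dimensional amenable $C$-semianalytic set. Its irreducible components in the sense of \cite{f1} are countably many zero sets of ideals of $\an(S)$ \cite[\S5]{f1}. Their inverse images under a parametrization $\R^d\to S_i$ are analytic sets that cover $\R^d$, so one of them is $\R^d$. Thus each analytic component lies in an irreducible component. The inclusion may be strict. The set $\{0\leq y\leq x\}\cup\{2x\leq y\leq3x\}\subset\R^2$ is irreducible, but no analytic path in it passes from one sector to the other.
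\end{remark}

\subsection{Examples}

\begin{example}[A set that is not amenable]
Consider the set $S:=\bigcup_{k\geq0}S_k\subset\R^3$ of \cite[Ex.~3.1]{f1}, where
$$
S_k:=\{z^2=(y-k)x^2,\ y\geq k\}.
$$
Its ring $\an(S)$ is a domain \cite[Ex.~4.1]{f1}, so analytic functions do not detect the pieces $S_k$. These pieces are the analytic components of $S$. Indeed, $S_k$ is the image of $(u,v)\mapsto(u,k+v^2,uv)$, so it lies in an analytic component. By the identity principle on $\R^2$, that component is contained in $\{z^2=(y-k)x^2\}$. Being of pure dimension $2$, it equals $S_k$.
\end{example}

\begin{example}[The exceptional points can be dense]\label{dense}
Let $H:=\{x\geq0,\ z=0\}\subset\R^3$. Choose real entire functions $g,h$ such that the values of $c(t):=(te^{g(t)},h(t),0)$ at the positive integers are dense in $H$. Define
$$
W:=\{c(t)+(0,0,s):\ -1\leq t\leq0,\ 0\leq s\leq1\},\qquad S:=H\cup W.
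$$
The set $S$ is closed, subanalytic and of pure dimension $2$. The analytic component that contains $H$ lies in $\{z=0\}$ and is pure dimensional, so it equals $H$. However, $c|_{[-1,k]}$ joins $c(k)$ to $c(-1)\notin H$ inside $S$. Thus the null set in Theorem \ref{main3}(iii) must be dense in $H$. In particular, it cannot be chosen subanalytic.
\end{example}

\begin{example}[Failure without pure dimensionality]\label{nonpure}
With the same notation, let $S':=H\cup c([-1,0])$. We claim: \emph{no subanalytic set $T\ni c(-1)$ is maximal among the subanalytic subsets of $S'$ connected by analytic paths}.

Such a $T$ is not a point. By Theorem \ref{main1} it is pure dimensional, and its dimension is $1$ because $c(-1)\notin H$. For each $k\geq1$, the sets $T$ and $c([-1,k])$ meet in a set of dimension $1$. By Theorem \ref{main3}(iii) they lie in the same analytic component of their union, so this union is connected by analytic paths. Maximality gives $c(k)\in T$ for all $k$, which contradicts $\dim(T)=1$.
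\end{example}

\begin{example}[Failure without subanalyticity]\label{nonsub}
For $k\geq1$ let $Z_k$ be a finite subset of $\{0<\|x\|\leq1/k\}\subset\R^2$ that comes within $e^{-k}$ of every point of the disc $\{\|x\|\leq1/k\}$. The set $S:=\R^2\setminus\bigcup_kZ_k$ is a countable union of compact semialgebraic sets.

It is connected by analytic paths. Indeed, $S\setminus\{0\}$ is open and connected. For $(a,b)\in S\setminus\{0\}$ and $\mu\in\R$, the arcs $t(a,b)+\mu t(1-t)(-b,a)$, $0\leq t\leq1$, meet only at their endpoints. So all but countably many of them lie in $S$.

Suppose that $S$ were an analytic image of a connected manifold. The map would have generic rank $2$. The image of a closed ball around a preimage of $0$ would then be a subanalytic subset of $S$ whose interior is adherent to $0$. By curve selection and \eqref{loj}, there would be constants $C,L$ such that, for large $k$, this image contains a disc of radius $(Ck)^{-L}$ with center in $\{\|x\|\leq1/k\}$. For large $k$ such a disc meets $Z_k$, which is a contradiction.
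\end{example}

\section{Globally subanalytic parametrizations}\label{s6}

Let $\beta(x):=x/\sqrt{1+\|x\|^2}$. A set $S\subset\R^m$ is \emph{globally subanalytic} if $\beta(S)$ is subanalytic in $\R^m$, and a map is globally subanalytic if its graph is. Such maps are stable under composition. They include semialgebraic maps and analytic maps on compact analytic submanifolds. As usual, \emph{Nash} means analytic and semialgebraic. We use the following two results.

\begin{thm}[Nash {\cite{n}}; see also {\cite[\S14.1]{bcr}}]\label{nash}
A compact smooth submanifold of a Euclidean space can be approximated in the $C^1$ topology by compact Nash submanifolds.
\end{thm}

\begin{thm}[Fernando \cite{f2}]\label{fer}
A semialgebraic set of dimension $d$ connected by analytic paths is the image of a Nash map defined on $\R^d$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main2}(iii)]
The map $\beta$ is a Nash diffeomorphism onto the open unit ball, so we may assume that $S$ is bounded. Then there are finitely many cells, and they form a single class by Proposition \ref{trap}. Lemma \ref{charts}, applied to all the cells, gives finitely many pairs $(\Psi_\alpha,R_\alpha)$.

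\textbf{Step 1.} \emph{A model with normal crossings.}
Extend the notion of overlap to the maps $\Psi_\alpha|_{\ol{\B}}$, allowing for them only points of $O\cap\B$. Each $\Psi_\alpha$ is a local diffeomorphism onto its cell at some point of $O\cap\B$. Add one block for each pair of linked cells and finitely many chains of coordinate balls inside the cells, so as to obtain a finite connected overlap graph. Perform the construction of \ref{sum} on a spanning tree, taking the lifts in $\Sigma_\alpha$ inside $\pr^{-1}(O)$. This yields a compact connected manifold $P$ and an analytic map $F:P\to\R^m$.

The closed sets $D_\alpha:=\Sigma_\alpha\setminus\pr^{-1}(O)$ are untouched by the construction. Define
$$
\Omega:=P\setminus\bigcup_\alpha D_\alpha,\qquad T:=\Omega\cup\bigcup_\alpha\big(D_\alpha\cap\pr^{-1}(R_\alpha)\big).
$$
Then $F(T)\subset S$. Equality holds by Lemma \ref{charts}(ii), because the lower hemispheres are intact. The set $\Omega$ is dense in $T$. It is connected, because $\pr^{-1}(O)$ is connected and $d\geq2$.

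Let $X_1,\ldots,X_r\subset P$ be the hypersurfaces $\Sigma_\alpha\cap\{x_j=0\}$, for all $\alpha$ and $1\leq j\leq d$. They are analytic and in general position. The set $T$ is a union of connected components of the strata
$$
P_I:=\{x\in P:\ x\in X_\ell\iff\ell\in I\},\qquad I\subset\{1,\ldots,r\}.
$$
In particular, $T$ is subanalytic of pure dimension $d$. By Theorem \ref{main3}(iii), the connected manifold $\Omega$ lies in one analytic component of $T$. That component is closed in $T$, so it equals $T$. Hence $T$ is connected by analytic paths.

\textbf{Step 2.} \emph{A retraction that preserves the strata.}
Each $X_\ell$ has a global smooth equation with non-zero differential along it: take the corresponding coordinate on $\Sigma_\alpha$, modify it to be $1$ near the removed balls, and extend it by $1$. So the line bundle of $X_\ell$ is topologically trivial. By Cartan's Theorem B it is analytically trivial. Thus $X_\ell=\{h_\ell=0\}$ for an analytic function $h_\ell$ on $P$ whose differential does not vanish on $X_\ell$.

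Embed $P$ analytically in $\R^r\times\R^n$ so that the first $r$ coordinates are $y_\ell=h_\ell$. For $(y,z)\in P$ and $(a,b)\in\R^r\times\R^n$ put
$$
\tau(y,z;a,b):=(e^{a_1}y_1,\ldots,e^{a_r}y_r,z+b).
$$
At each point of $P$, the functions $h_\ell$ that vanish there have independent differentials. Hence the derivative of $\tau$ with respect to $(a,b)$ at $0$ maps the trivial bundle $P\times\R^{r+n}$ onto the normal bundle of $P$. Let $\nu$ be the orthogonal complement of the kernel of this bundle map. By the inverse function theorem, $\tau$ maps a neighborhood of the zero section of $\nu$ diffeomorphically onto a neighborhood $U$ of $P$. The projection of $\nu$ then defines an analytic retraction $\rho:U\to P$ that preserves the signs of $y_1,\ldots,y_r$.

\textbf{Step 3.} \emph{Conclusion.}
By Theorem \ref{nash} there is a compact Nash manifold $P'\subset U$ so close to $P$ that $\rho|_{P'}:P'\to P$ is an analytic diffeomorphism. Let $T':=(\rho|_{P'})^{-1}(T)$. It is a union of connected components of the semialgebraic sets $P'\cap\{y_\ell=0\iff\ell\in I\}$, so it is semialgebraic. It has dimension $d$ and is connected by analytic paths. By Theorem \ref{fer} there is a Nash map $g$ from $\R^d$ onto $T'$. The composition $F\circ\rho|_{P'}\circ g$ is analytic and globally subanalytic, and its image is $S$.
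\end{proof}

\end{document}
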